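\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The periodic $b$-family, Chaotic Peakon Solutions and Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that three positive peakons of the $b$-family on a circle can
  move chaotically, with positive topological entropy, for every $b>1$
  other than the Camassa-Holm and Degasperis-Procesi values $b=2$ and
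  $b=3$. For $b\neq 3/2$ this happens for every period and arbitrarily
  close to a single peakon. For $b=3/2$ it happens for all large periods.
  In these cases the three-peakon system has no third real analytic
  first integral.
\end{abstract}
\maketitle

\section{Introduction}

The $b$-family is a one-parameter family of nonlinear wave equations that
describes a balance between transport and stretching of momentum
\cite{DHH03,HS03}. It is usually written in one of the two forms
\begin{align}
  \label{eq:b1}
  m_t+um_x+bu_xm&=0,\qquad m=u-u_{xx},\\
  \label{eq:b2}
  u_t+uu_x+\partial_x(1-\partial_x^2)^{-1}
  \Bigl(\frac b2u^2+\frac{3-b}2u_x^2\Bigr)&=0,
\end{align}
the second of which makes sense for Lipschitz $u$. The spatial domain is
either the line or a circle of length $L$.

Two members of the family are completely integrable: the Camassa-Holm
equation, $b=2$ \cite{CH93}, and the Degasperis-Procesi equation, $b=3$
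\cite{DP99,DHH02}. These values are singled out by the perturbative
symmetry approach \cite{MN02}, by prolongation algebras \cite{HW03} and by
the Painlev\'e property of similarity reductions \cite{BH22}. Such tests
rule out particular algebraic structures. They do not show that any real
solution behaves irregularly.

Every member of the family has multipeakon solutions, in which $m$ is a sum
of $N$ moving Dirac measures. For $b>1$ these dominate the numerical
experiments of \cite{HS03}, which were run on periodic domains. Degasperis,
Holm and Hone \cite{DHH03} found a Hamiltonian structure for the
$N$-peakon system on the line, see also \cite{HH05}. They showed that two
peakons are always Liouville integrable, and expected integrability for
general $N$ only when $b=2$ or $b=3$. Two first integrals are known for all
$b$ and $N$, namely the sum of the amplitudes and a weighted product of them
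\cite{Lun07}, so the first undecided case is $N=3$. Recently Chen and Qiao
\cite{CQ26} proved that for every $b>1$ the peakon on the line is orbitally
stable among solutions with positive momentum. They bound the natural
candidate for a third integral, and note that it appears not to be
conserved.

In this paper we decide the question for three peakons on the circle. This
is where a dynamical obstruction has to be sought, since on the line
positive peakons separate and their limiting speeds are first integrals for
every $b>1$. We prove that the periodic three-peakon system has positive
topological entropy for every $b>1$ with $b\neq2,3$. If $b\neq3/2$ the
period is arbitrary, and the chaotic solutions can be found in any $H^1$
neighbourhood of the translates of one peakon
(Theorem~\ref{thm:main}). If $b=3/2$ we need the period to be large
(Theorem~\ref{thm:long}). It follows that the two known integrals are the
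only analytic ones (Theorem~\ref{thm:class} and
Corollary~\ref{cor:liouville}). We know of no earlier proof of chaos, or of
the absence of an analytic integral, for these systems.

To obtain these results we study solutions close to a single peakon. Their
motion breaks into stages, each of which can be integrated up to an
exponentially small error, and composing the stages gives a scalar
recurrence. Logarithmic coordinates near the boundary of a polytope are used
in a similar way for replicator equations in \cite{ADP20}, where the limit
is piecewise linear. Here the piecewise linear limit does not see $b$, and we
need the next term. The recurrence describes a scattering event, which we
show is inelastic unless $b\in\{3/2,2,3\}$. The long flight between two
such events supplies the stretching for a topological horseshoe in the
sense of \cite{KY01,PZ04}.

We proceed in the following order. Section~\ref{sec:system} sets up the
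three-peakon system, and Section~\ref{sec:entropy} gives two general lemmas
on entropy. In Section~\ref{sec:near} we integrate the motion near a single
peakon, and in Section~\ref{sec:rec} we analyse the resulting recurrence.
Chaotic solutions are constructed in Section~\ref{sec:chaos} for
$b\neq3/2$, and in Section~\ref{sec:long} for $b=3/2$.
Section~\ref{sec:class} contains the classification, and
Section~\ref{sec:outlook} lists the questions that remain.

\section{The periodic three-peakon system}
\label{sec:system}

In this section we write down the equations of motion and their conserved
quantities. Throughout, $\kappa=b-1>0$. Let $h$ be the $L$-periodic function
with
\begin{equation}
  h(x)=\frac{\cosh(x-L/2)}{\sinh(L/2)},\qquad 0\le x\le L,
\end{equation}
so that $h-h''=2\delta_0$ on the circle.

\begin{definition}[Three-peakon system]
  A three-peakon solution of \eqref{eq:b2} is a function
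  $u=\sum_{j=1}^3p_jh(x-q_j)$, with $p_j>0$ and $q_1<q_2<q_3<q_1+L$, such
  that
  \begin{equation}
    \label{eq:ode}
    \dot q_i=\sum_jp_jh(q_i-q_j),\qquad
    \dot p_i=-\kappa p_i\sum_{j\neq i}p_jh'(q_i-q_j).
  \end{equation}
\end{definition}

The sum of the amplitudes $p_j$ is conserved, and by rescaling time we take
it to be $1$. We factor out translations by using the gaps
$\ell_1=q_2-q_1$, $\ell_2=q_3-q_2$ and $\ell_3=q_1+L-q_3$, with indices
read modulo $3$. The phase space is then a product of two open triangles,
\begin{equation}
  \cX=\Bigl\{(p,\ell):\ p_i>0,\ \ell_i>0,\ \sum p_i=1,\ \sum\ell_i=L\Bigr\}.
\end{equation}
For $0\le x\le L$ we put
\begin{equation}
  \label{eq:w}
  \Lambda(x)=\frac{\sinh(x/2)}{\sinh(L/2)},\qquad
  w(x)=h(0)-h(x)=2\sinh(L/2)\Lambda(x)\Lambda(L-x).
\end{equation}

\begin{proposition}[Logarithmic form of \eqref{eq:ode}]
  \label{pro:log}
  Let $X_i=-\kappa^{-1}\log p_i$, $Y_i=-\log\Lambda(\ell_i)$ and
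  $\gamma_i=-h'(\ell_i)$. Then
  \begin{equation}
    \label{eq:log}
    \begin{split}
      \dot X_i&=p_{i+1}\gamma_i-p_{i-1}\gamma_{i-1},\\
      \dot Y_i&=\tfrac12(p_i-p_{i+1})(1+\gamma_i)
      +\tfrac12p_{i-1}(\gamma_{i-1}-\gamma_{i+1}).
    \end{split}
  \end{equation}
  The function $E=\sum_i(X_i+Y_i)$ is conserved. Its lowest level set is a
  point, and the others are real analytic three-spheres on which
  $dE\neq0$.
\end{proposition}
\begin{proof}
  On each gap $u$ is a combination of $e^x$ and $e^{-x}$, so
  \begin{equation}
    \dot Y_i=-\tfrac12\coth(\ell_i/2)\bigl(u(q_{i+1})-u(q_i)\bigr)
    =-\tfrac12\bigl(u_x(q_i^+)+u_x(q_{i+1}^-)\bigr).
  \end{equation}
  By \eqref{eq:ode}, $\dot X_i=\frac12(u_x(q_i^-)+u_x(q_i^+))$. Summing
  gives $\dot E=0$. Since $h'$ is odd and $h'(0^\pm)=\mp1$, evaluating the
  slopes gives \eqref{eq:log}. Finally, $E$ is strictly convex on the
  convex set $\cX$ and tends to infinity at its boundary.
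\end{proof}

In particular the flow, which we denote by $\varphi_t$, is complete.

\begin{proposition}[The integrable cases]
  \label{pro:int}
  If $b=2$ or $b=3$, then $I=\sum_ip_ip_{i+1}w(\ell_i)^\kappa$ is a real
  analytic first integral with $dI\wedge dE\not\equiv0$.
\end{proposition}
\begin{proof}
  These are the usual quadratic invariants \cite{CH93,DHH02}. For $b=2$,
  \eqref{eq:ode} is canonical with Hamiltonian
  $\frac12\sum_{i,j}p_ip_jh(q_i-q_j)=\frac12h(0)-I$. For $b=3$,
  \eqref{eq:b2} reads
  $u_t+(4-\partial_x^2)(1-\partial_x^2)^{-1}(uu_x)=0$, so Lipschitz
  solutions conserve $\int m\,(4-\partial_x^2)^{-1}u\,dx$. The kernel of
  $(4-\partial_x^2)^{-1}(1-\partial_x^2)^{-1}$ is
  \begin{equation}
    \frac13\Bigl(\frac{h(x)}2-\frac{\cosh(2x-L)}{4\sinh L}\Bigr)
    =\text{const}-\frac{\tanh(L/2)}{12}\,w(x)^2,
  \end{equation}
  so $I$ is conserved. When the gaps are equal, $E$ is a function of
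  $p_1p_2p_3$ and $I$ is a multiple of $p_1p_2+p_2p_3+p_3p_1$. Hence they
  are independent.
\end{proof}

\section{Entropy and first integrals}
\label{sec:entropy}

In this section we give a criterion for positive topological entropy on a
level set of $E$, and recall why positive entropy excludes analytic
integrals. The criterion adapts the method of stretching along paths
\cite{KY01,PZ04} to flows.

\begin{definition}[Sections and transitions]
  A section is a compact subset $\Sigma$ of a level set of $E$, near which
  there is a Lipschitz function that vanishes on $\Sigma$ and increases
  along orbits at a rate bounded below by a positive constant. A transition
  is a map $z\mapsto\varphi_{t(z)}(z)$ from a compact subset of $\Sigma$
  into $\Sigma$, where $t$ is positive and continuous.
\end{definition}

\begin{lemma}[Stretching of paths]
  \label{lem:stretch}
  Fix a section $\Sigma$, finitely many transitions, an integer $N$, a
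  number $\rho>0$ and a non-empty class $\cP$ of paths in $\Sigma$. Suppose
  that every path in $\cP$ has two subpaths, at distance at least $\rho$
  from each other, each of which is mapped to a member of $\cP$ by a
  composition of between $1$ and $N$ of the transitions. Then the flow has
  positive topological entropy on a compact invariant set contained in the
  union of the orbit segments of the transitions.
\end{lemma}
\begin{proof}
  Fix a path in $\cP$. Iterating the hypothesis, each
  $\omega\in\{0,1\}^{\mathbb N}$ gives a nested sequence of subpaths, and we
  choose a point $z_\omega$ in their intersection. Let $T$ bound the
  duration of the transitions. Since $\Sigma$ is a section, there are
  $\delta,C>0$ such that
  \begin{equation}
    \label{eq:transv}
    |s|\le C\dist(\varphi_s(z),\Sigma)
    \qquad\text{for } z\in\Sigma,\ |s|\le\delta.
  \end{equation}

  Suppose that $\omega$ and $\omega'$ first differ in place $n$, and that
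  the orbits of $z_\omega$ and $z_{\omega'}$ stay within $\eta$ of each
  other up to time $nNT$. Until the $n$th choice the two points undergo the
  same transitions, reaching $\Sigma$ at times $t_j,t_j'$ and points
  $z_j,z_j'$, with $t_0=t_0'=0$. If $|t_j-t_j'|\le\delta$, then
  \eqref{eq:transv} gives $|t_j-t_j'|\le C\eta$, and so
  $\dist(z_j,z_j')\le C'\eta$. For small $\eta$, uniform continuity of the
  durations then gives $|t_{j+1}-t_{j+1}'|\le\delta$. By induction the two
  points are within $C'\eta$ at the $n$th choice, which is impossible if
  $C'\eta<\rho$.

  Hence, for a fixed $\eta>0$ and every $n$, there are $2^n$ points
  $z_\omega$ that are $(nNT,\eta)$-separated. The closure $A$ of the forward
  orbits of all the $z_\omega$ therefore has positive entropy. The invariant
  set $\bigcap_{t\ge0}\varphi_t(A)$ carries all invariant measures on $A$,
  so it has the same entropy by the variational principle \cite{Wal82}.
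\end{proof}

The next lemma follows a classical line of argument, compare \cite{Mos73}.

\begin{lemma}[Analytic integrals]
  \label{lem:analytic}
  If there is a real analytic first integral $\Phi$ on $\cX$ with
  $d\Phi\wedge dE\not\equiv0$, then the flow has zero topological entropy
  on every level set of $E$.
\end{lemma}
\begin{proof}
  Fix a level $\{E=E_0\}$ other than the lowest. If $\Phi$ equals a
  constant $\Phi_0$ there, replace it by the analytic first integral
  $(\Phi-\Phi_0)/(E-E_0)$. This can happen only finitely often, since
  otherwise $d\Phi\wedge dE$ would vanish to infinite order on the level.
  So we may assume that $\Phi$ is not constant on the level.

  If the entropy is positive, there is an ergodic measure $\nu$ of positive
  entropy. It is carried by one set $A=\{E=E_0,\ \Phi=\text{const}\}$, which
  is compact, analytic and of dimension at most two. Ruelle's inequality
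  bounds the entropy by the sum of the positive Lyapunov exponents. Applied
  in both time directions, it shows that $\nu$ has one positive and one
  negative exponent, besides the zero exponent along the flow. By Pesin's
  theorem, $\nu$-almost every point lies on a stable and an unstable $C^1$
  curve, tangent to the corresponding directions. See \cite{BP07} for both
  results. As $\Phi$ is continuous and invariant, these curves lie in $A$,
  and so does the orbit.

  Thus $\nu$ is carried by the invariant set $A'$ of points near which $A$
  is not a submanifold. A compact analytic set has a finite stratification
  \cite{BM88}, so $A'$ lies in a finite union of points and curves. It
  therefore contains only countably many non-constant orbits. Hence $\nu$
  is carried by one orbit and has zero entropy, a contradiction.
\end{proof}

\section{Solutions near a single peakon}
\label{sec:near}

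In this section we fix $b$ and $L$ and describe the flow on a level set with
$E$ large. We write $\eps=e^{-aE}$. Here $a>0$ and the implied constants are
independent of $E$, and $a$ may decrease from line to line. In particular,
powers of $E$ are absorbed in $O(\eps)$.

We say that a state is at a \emph{vertex} if two of the $X_i$ and two of the
$Y_i$ are at least $E/30$. The other two variables are then $O(\eps)$: the
peakons form a tight cluster and one of them has almost all of the
amplitude. After a cyclic relabelling the long gap is $\ell_3$, and we say
that the vertex has type $V_j$ if the large amplitude is $p_j$. Up to
$O(\eps)$ we have $\gamma_1=\gamma_2=1$ and $\gamma_3=-1$. By
\eqref{eq:log}, the four large variables then form two pairs $(P,F)$ with
$\dot P=1+O(\eps)$ and $\dot F=-1+O(\eps)$:
\begin{equation}
  \label{eq:pairs}
  \begin{array}{c|cc}
    & (P_A,F_A) & (P_B,F_B)\\ \hline
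    V_1 & (Y_1,X_2) & (Y_2,X_3)\\
    V_2 & (X_1,Y_1) & (Y_2,X_3)\\
    V_3 & (X_1,Y_1) & (X_2,Y_2)
  \end{array}
\end{equation}
At $V_2$, and only there, we also allow the labels $A$ and $B$ to be
exchanged.

\begin{definition}[The section]
  Let $\Sigma$ be the set of states at vertices with
  $\min(P_A,P_B)=E/20$ and $F_A,F_B\ge E/20$. On $\Sigma$ we put
  \begin{equation}
    d=F_B-F_A,\qquad d^-=P_A-P_B,\qquad v=d-d^-.
  \end{equation}
\end{definition}

The function $\min(P_A,P_B)-E/20$ shows that $\Sigma$ is a section.
Exchanging the labels at $V_2$ replaces $(v,d)$ by $(-v,-d)$. The four large
variables add up to $E+O(\eps)$, so on $\Sigma$
\begin{equation}
  \label{eq:minF}
  \min(F_A,F_B)=\tfrac12\bigl(E-|d|-|d^-|\bigr)-E/20+O(\eps).
\end{equation}
If $|d|,|d^-|\le E/3$, this is at least $7E/60+O(\eps)>E/10$. For $k>0$ we
define
\begin{equation}
  f_k(d)=\frac2k\log\bigl(1+e^{-kd}\bigr).
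\end{equation}

\begin{lemma}[Passage between vertices]
  \label{lem:pass}
  For large $E$ there are the following transitions, defined on the states
  in $\Sigma$ with $|d|,|d^-|\le E/3$ that satisfy the stated condition.
  Each sends $(v,d)$ to $(v^+,d^+)+O(\eps)$.
  \begin{enumerate}
  \item[(i)] From $V_1$ to $V_3$ with $k=\kappa$, and from $V_3$ to $V_1$
    with $k=1$:
    \begin{equation*}
      v^+=v+f_k(d),\qquad d^+=d+v^+,\qquad\text{provided } |d^+|\le E/3.
    \end{equation*}
  \item[(ii)] From $V_2$ to $V_2$:
    \begin{equation*}
      v^+=v,\qquad d^+=d+v,\qquad\text{provided } |d^+|\le E/3.
    \end{equation*}
  \item[(iii)] From $V_1$ or $V_3$ to $V_2$, and from $V_2$ to one of
    $V_1$, $V_3$:
    \begin{equation*}
      v^+=-v,\qquad d^+=\tfrac12(E-v)-d,\qquad\text{provided } d\ge E/5.
    \end{equation*}
  \end{enumerate}
  Either labelling may be used on leaving $V_2$, and the transition
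  determines the labelling on arrival there. Along all these transitions
  $\inf_q\|u-h(\cdot-q)\|_{H^1}=O(\eps)$.
\end{lemma}
\begin{proof}
  We keep the indices of the initial vertex. Let $Z_A$ and $Z_B$ be the
  variables among the $X_i,Y_i$ that start as $P_A$ and $P_B$. We work in
  the region $Z_A,Z_B\ge E/30$, and check later that the orbit stays there.
  To each of the two variables $Z$ we attach functions $U,W\ge0$ such that
  \begin{equation}
    \label{eq:UWZ}
    \dot W-\dot U=1+O(\eps),\qquad \dot U+\dot W+\dot Z=O(\eps),\qquad
    \min(U,W)=O\bigl(e^{-a|U-W|}+\eps\bigr).
  \end{equation}

  \emph{Starting from $V_1$.} In this region $\ell_1,\ell_2=O(\eps)$, and
  up to $O(\eps)$ the system \eqref{eq:log} is
  \begin{equation}
    \label{eq:cluster}
    \dot X_1=1-p_1,\quad \dot X_2=p_3-p_1,\quad \dot X_3=p_3-1,\quad
    \dot Y_1=2p_1-1,\quad \dot Y_2=1-2p_3.
  \end{equation}
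  Take $S=p_2+p_3$ for $Z_A=Y_1$ and $S=p_3$ for $Z_B=Y_2$, and put
  $U=-\kappa^{-1}\log S$ and $W=-\kappa^{-1}\log(1-S)$. The logarithmic
  derivative of a sum of amplitudes is a convex combination of those of its
  terms. So $\dot U=S-1$, $\dot W=S$ and $\dot Z=1-2S$ up to $O(\eps)$,
  which gives \eqref{eq:UWZ}. In addition, $X_2-X_1-X_3$ has derivative
  $O(\eps)$.

  \emph{Starting from $V_3$.} Now $p_1,p_2=O(\eps)$. Take $x=\ell_3$ for
  $Z_A=X_1$ and $x=\ell_3+\ell_1$ for $Z_B=X_2$. This is the distance by
  which the small peakon is ahead of the large one. Since $|h'|\le1$ and
  $w(x)$ is comparable to $\min(x,L-x)$,
  \begin{equation}
    \label{eq:test}
    \dot x=-w(x)\bigl(1+O(\eps)\bigr),\qquad \dot Z=-w'(x)+O(\eps).
  \end{equation}
  Put $U=-\log\Lambda(L-x)$ and $W=-\log\Lambda(x)$. By \eqref{eq:w},
  $U+W=\text{const}-\log w(x)$ and $\partial_x(W-U)=-1/w(x)$, and
  \eqref{eq:UWZ} follows. In addition, \eqref{eq:log} shows that
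  $Y_1-Y_2-Y_3$ has derivative $O(\eps)$.

  \emph{Starting from $V_2$.} Here $p_1,\ell_2=O(\eps)$, so $\gamma_2=1$
  and $\gamma_3=-\gamma_1$ up to $O(\eps)$. To the same accuracy,
  \begin{equation}
    (\dot X_3,\dot X_2,\dot Y_2)=(-p_2,\,p_3,\,p_2-p_3),\qquad
    (\dot Y_1,\dot Y_3,\dot X_1)
    =\Bigl(-\frac{1+\gamma_1}2,\,\frac{1-\gamma_1}2,\,\gamma_1\Bigr).
  \end{equation}
  We take these two triples as $(U,W,Z)$. They satisfy \eqref{eq:UWZ}, since
  $p_2+p_3=1+O(\eps)$ and $\ell_1+\ell_3=L+O(\eps)$.

  In all three regions, all but $O(\eps)$ of the amplitude lies within
  $O(\eps)$ of one point. This gives the $H^1$ estimate.

  At time $0$ we have $W=O(\eps)$, $Z=P$ and $U=T+O(\eps)$. Here $T=F$,
  except for the pair $A$ at $V_1$ or $V_3$, where
  \begin{equation}
    T_A=-k^{-1}\log\bigl(e^{-kF_A}+e^{-kF_B}\bigr)=F_A-\tfrac12f_k(d).
  \end{equation}
  From now on $P$, $F$ and $d$ denote initial values. By \eqref{eq:UWZ}, as
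  long as $t\le2E$ and the orbit has stayed in the region,
  \begin{equation}
    \label{eq:tent}
    W-U=t-T+O(\eps),\qquad
    Z=P+T-|t-T|+O\bigl(e^{-a|t-T|}+\eps\bigr).
  \end{equation}

  For (i) and (ii), let $t_*=T_A+\max(d,0)+E/20$. Since
  $|d+\frac12f_k(d)-\max(d,0)|\le k^{-1}\log2$, we have
  $t_*=\max(T_A,T_B)+E/20+O(1)$. For $|t-t_*|\le1$ consider
  \begin{equation}
    \label{eq:new}
    P_A'=t-T_A,\quad P_B'=t-T_A-d,\quad
    F_A'=P_A+2T_A-t,\quad F_B'=P_B+2T_B-t.
  \end{equation}
  These numbers add up to $E+O(\eps)$, and they satisfy
  \begin{equation}
    P_A'-P_B'=d,\qquad F_B'-F_A'=d^+,\qquad
    \min(P_A',P_B')=E/20+t-t_*.
  \end{equation}
  As in \eqref{eq:minF}, $F_A',F_B'\ge E/10$. The main term of $Z$ in
  \eqref{eq:tent} is concave in $t$, and is at least $E/20$ at both ends of
  $[0,t_*+1]$. Hence $Z\ge E/20-O(1)$, and by continuity the orbit stays in
  the region on this interval.

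  For $|t-t_*|\le1$, \eqref{eq:tent} now gives $U=O(\eps)$,
  $W=t-T+O(\eps)$ and $Z=F'+O(\eps)$ for both pairs. In (i), the additional
  approximate integral gives $X_2=W_A-d+O(\eps)$ when we start from $V_1$,
  and $Y_1=W_A-d+O(\eps)$ when we start from $V_3$. So the state is at a
  vertex of the stated type, whose long gap is $\ell_3$, $\ell_2$ or
  $\ell_1$ according as we start from $V_1$, $V_3$ or $V_2$. After
  relabelling, its pairs \eqref{eq:pairs} are given by \eqref{eq:new} up to
  $O(\eps)$. The orbit therefore meets $\Sigma$ exactly once in
  $[t_*-1,t_*+1]$, at a time that depends continuously on the initial state.
  This proves (i) and (ii).

  For (iii) we have $T_A=F_A+O(\eps)$, and we take $t_*=F_A+E/20$, so that
  $T_B-t_*\ge3E/20$. Since $F_A\ge E/10$, the same concavity argument keeps
  the orbit in the region. For $|t-t_*|\le1$ we have $U_A,W_B=O(\eps)$, and
  the state is at a vertex with the pairs
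  \begin{equation}
    (Z_B,U_B)=(P_B+t,\,F_B-t)+O(\eps),\qquad
    (W_A,Z_A)=(t-F_A,\,P_A+2F_A-t)+O(\eps).
  \end{equation}
  We give the first the new label $A$ and the second the new label $B$.
  From $V_1$ or $V_3$ we arrive at $V_2$. From $V_2$ we arrive at $V_3$ if
  the old pair $A$ was $(Y_2,X_3)$, and at $V_1$ if it was $(X_1,Y_1)$. In
  both of these cases the new labels agree with \eqref{eq:pairs}. The orbit
  meets $\Sigma$ as before. Up to $O(\eps)$, the new values of $d$ and $d^-$
  are $P_A+F_A-d$ and $P_B+F_B-d$, while $P_A+F_A=\frac12(E-v)$ and
  $P_B+F_B=\frac12(E+v)$. This proves (iii).
\end{proof}

\begin{remark}[Motion inside a cluster]
  Put $r=2/\kappa$. In \eqref{eq:cluster} the slope $s=2S-1$ of $u$ on a
  short gap obeys $\dot s+s^2/r=1/r$, so the $r$th root of the length of the
  gap solves a linear equation. The same root linearises the
  $r$-Hunter-Saxton equation on the line \cite{CDP20}, which has $0$ in
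  place of the forcing $1/r$.
\end{remark}

\section{The limiting recurrence}
\label{sec:rec}

In this section we study repeated use of Lemma~\ref{lem:pass}(i) with the
errors dropped, that is,
\begin{equation}
  \label{eq:rec}
  d_{n+1}-2d_n+d_{n-1}=f_{k_n}(d_n),\qquad
  k_n=\begin{cases}\kappa,&n\text{ even},\\ 1,&n\text{ odd}.\end{cases}
\end{equation}
We write $v_n=d_n-d_{n-1}$. Even values of $n$ correspond to $V_1$.

\begin{lemma}[Scattering]
  \label{lem:scat}
  For $\sigma>0$ and $y\in\mathbb R$ there is exactly one solution of
  \eqref{eq:rec} with $d_n=y-n\sigma+o(1)$ as $n\to-\infty$, and every
  solution is of this form. As $n\to+\infty$ we have $d_n\to\infty$ and
  $v_n\to\Theta(\sigma,y)>0$, locally uniformly in $(\sigma,y)$. The
  function $\Theta$ and each $d_n$ are continuous in $(\sigma,y)$.
\end{lemma}
\begin{proof}
  The sequence $v_n$ is increasing. If it were never positive, $d_n$ would
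  be bounded above for $n\ge0$, so the increments of $v_n$ would be bounded
  below by a positive number, which is absurd. Hence $d_n$ grows at least
  linearly and the increments of $v_n$ decay geometrically, uniformly over
  nearby solutions. The same holds as $n\to-\infty$, so every solution has
  the stated form. The asymptotic condition is equivalent to
  \begin{equation}
    \label{eq:volterra}
    d_n=y-n\sigma+\sum_{j<n}(n-j)f_{k_j}(d_j).
  \end{equation}
  For large $n_0$, the right-hand side is a contraction on the sequences
  $(d_n)_{n\le-n_0}$ with $\sup|d_n-y+n\sigma|\le1$, locally uniformly in
  $(\sigma,y)$. This gives existence, uniqueness and continuity.
\end{proof}

\begin{proposition}[Inelasticity]
  \label{pro:inel}
  Let $\kappa\notin\{1/2,1,2\}$. For every sufficiently large $\sigma$ there
  are $y_-$ and $y_+$ with $\Theta(\sigma,y_-)<\sigma<\Theta(\sigma,y_+)$.
\end{proposition}
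\begin{proof}
  Let $\alpha=\max(1,\kappa)$ and $\beta=\min(1,\kappa)$, and shift the
  index so that $k_n=\alpha$ for even $n$. We use $f_k(-s)=2s+f_k(s)$, and
  $f_k(s)\sim(2/k)e^{-ks}$ and $f_k'(s)\sim-2e^{-ks}$ as $s\to\infty$. The
  solution with $d_1=d_2=-s$ satisfies
  \begin{equation}
    d_0=s+f_\beta(s),\qquad d_3=s+f_\alpha(s),\qquad
    d_{-1}=3s+o(1),\qquad d_4=3s+o(1),
  \end{equation}
  and $d_{-1-j},d_{4+j}\ge(3+2j)s$ for $j\ge0$. Its incoming and outgoing
  speeds are therefore
  \begin{equation}
    \begin{split}
      \sigma^-&=2s+f_\beta(s)+f_\alpha\bigl(s+f_\beta(s)\bigr)
      +f_\beta(d_{-1})+O(e^{-5\beta s}),\\
      \sigma^+&=2s+f_\alpha(s)+f_\beta\bigl(s+f_\alpha(s)\bigr)
      +f_\alpha(d_4)+O(e^{-5\beta s}).
    \end{split}
  \end{equation}
  Subtracting, and using the mean value theorem and $\alpha>\beta$,
  \begin{equation}
    \label{eq:defect}
    \sigma^+-\sigma^-
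    =\Bigl(\frac4\beta-\frac4\alpha+o(1)\Bigr)e^{-(\alpha+\beta)s}
    -\Bigl(\frac2\beta+o(1)\Bigr)e^{-3\beta s}.
  \end{equation}
  For large $s$ this is positive if $\alpha<2\beta$ and negative if
  $\alpha>2\beta$.

  The reflection $n\mapsto-n$ preserves the recurrence and exchanges
  $\sigma^-$ and $\sigma^+$. Both speeds are continuous in $s$ and tend to
  infinity. So every large $\sigma$ is the incoming speed of one of these
  solutions and also of a reflected one. One of the two gains speed and the
  other loses it.
\end{proof}

\begin{remark}[Relation to cluster mutations]
  \label{rem:cluster}
  In the variables $e^{d_n/2}$ for even $n$ and $e^{\kappa d_n/2}$ for odd
  $n$, \eqref{eq:rec} is the real-valued mutation map of \cite{MO21} with
  exponents $2/\kappa$ and $2\kappa$. Both are integers exactly when
  $\kappa\in\{1/2,1,2\}$. These are the affine cluster algebras of rank two,
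  which have a conserved quantity \cite{CL24}. This is why $b=3/2$ needs a
  separate argument.
\end{remark}

\section{Chaotic solutions for arbitrary period}
\label{sec:chaos}

We now join the scattering events of Section~\ref{sec:rec} by long flights,
in which $d$ grows to about $E/4$ and later returns.

\begin{theorem}[Chaos near a single peakon]
  \label{thm:main}
  Let $b>1$ with $b\notin\{3/2,2,3\}$, and let $L>0$. There is $a>0$ such
  that every level set with $E$ sufficiently large contains a compact
  invariant set of positive topological entropy, on which
  \begin{equation}
    \inf_q\|u-h(\cdot-q)\|_{H^1}\le e^{-aE}.
  \end{equation}
\end{theorem}
\begin{proof}
  We first fix some constants, none of which depends on $E$. Take
  $\sigma_*$ and $y_\pm$ from Proposition~\ref{pro:inel}, and choose
  $0<\eta<\sigma_*/1000$ such that
  \begin{equation}
    \label{eq:cover}
    \Theta(\sigma,y_-)<\sigma_*-4\eta,\qquad
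    \Theta(\sigma,y_+)>\sigma_*+4\eta
    \qquad\text{for } |\sigma-\sigma_*|\le3\eta.
  \end{equation}
  Put $\sigma_0=\sigma_*-2\eta$ and $\sigma_1=\sigma_*+2\eta$. Choose $R$
  with
  \begin{equation}
    \label{eq:R}
    \sum_{j\ge0}(f_1+f_\kappa)(R+j\sigma_*/2)\le\eta/10.
  \end{equation}
  By Lemma~\ref{lem:scat} there are an even $M>0$ and a number $R'$ such
  that the solutions with $\sigma\in\{\sigma_0,\sigma_1\}$ and $y$ between
  $y_-$ and $y_+$ satisfy
  \begin{equation}
    \label{eq:M}
    |v_M-\Theta(\sigma,y)|<\eta/2,\qquad R+1<d_M<R'-1.
  \end{equation}

  Let $\cP$ be the class of paths in $\Sigma$, at a vertex of type $V_1$,
  along which $R\le d\le R'$ and $v$ runs through
  $[\sigma_*-3\eta,\sigma_*+3\eta]$. Here and below, ``runs through'' means
  that the function stays in the interval and joins its endpoints. The class
  is not empty, since we may prescribe $d$ and $d^-$ and solve for $F_A$ on
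  the level set.

  Take a path in $\cP$ and $i\in\{0,1\}$, and restrict to a subpath on which
  $v$ runs through $[\sigma_i-\eta,\sigma_i+\eta]$. By uniform continuity of
  $v$, the distance between the two subpaths is bounded below independently
  of the path. In view of Lemmas~\ref{lem:stretch} and~\ref{lem:pass}, it
  remains to map a part of each to a member of $\cP$ by $O(E)$ transitions.

  \emph{The flight.} Let $n=\lfloor E/(4\sigma_i)\rfloor$, and apply
  transition (i) $n$ times. By induction, after $j$ steps we have
  $v\ge\sigma_*/2$ and $d\ge R+j\sigma_*/2$. By \eqref{eq:R}, $v$ changes in
  total by at most $\eta/10+O(\eps)$. Call its final value $\sigma$. This is
  a continuous function on the subpath, with $|\sigma-\sigma_i|\le2\eta$. It
  is below $\sigma_i-\eta/2$ at one end and above $\sigma_i+\eta/2$ at the
  other. Up to $O(\eps)$ the increments of $v$ decay geometrically, so the
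  final value of $d$ is $n\sigma+O(1)$.

  Next apply (iii), apply (ii) $2n$ times, exchange the labels, and apply
  (iii) again. With errors $O(\eps)$ in $v$ and $O(1)$ in $d$, the pair
  $(v,d)$ changes as follows:
  \begin{equation}
    (\sigma,n\sigma)\mapsto\bigl(-\sigma,\tfrac E2-n\sigma\bigr)
    \mapsto\bigl(-\sigma,\tfrac E2-3n\sigma\bigr)
    \mapsto\bigl(\sigma,3n\sigma-\tfrac E2\bigr)
    \mapsto(-\sigma,E-3n\sigma).
  \end{equation}
  Since $|n\sigma-E/4|\le E/1000$ for large $E$, the conditions of
  Lemma~\ref{lem:pass} hold at every step. The whole subpath is now at one
  vertex, of type $V_1$ or $V_3$. Denote the exact values of $(v,d)$ there
  by $(-\bar\sigma,\bar d)$.

  \emph{The next scattering event.} Choose $n'\in\{n,n+1\}$ to be even at
  $V_1$ and odd at $V_3$, and give the present state the index $-n'$. The
  continuous function
  \begin{equation}
    y=\bar d-n'\bar\sigma=E(1-\sigma/\sigma_i)+O(1)
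  \end{equation}
  takes values of order $E$, with opposite signs, at the two ends of the
  subpath. We restrict to a part on which $y$ runs through the interval with
  endpoints $y_\pm$. On this part $\bar\sigma=\sigma_i+O(1/E)$.

  Now apply (i) $n'+M$ times, obtaining $(v_j,d_j)$ for $-n'\le j\le M$. As
  long as the transitions are defined, summation gives
  \begin{equation}
    d_j=y-j\bar\sigma+\sum_{-n'\le l<j}(j-l)f_{k_l}(d_l)+O(\eps).
  \end{equation}
  By induction on $j$, there is $n_0$ independent of $E$ such that
  \begin{equation}
    |d_j-y+j\bar\sigma|\le Ce^{-a|j|}+O(\eps)<1
    \qquad\text{for } -n'\le j\le-n_0.
  \end{equation}
  In the remaining $n_0+M$ steps $(v_j,d_j)$ stays bounded, so all the
  transitions are defined.

  Consider any sequence of such states with $E\to\infty$ along which $y$
  converges. Every subsequential limit of $(d_j)$ solves \eqref{eq:rec} with
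  $d_j=y-j\sigma_i+o(1)$ as $j\to-\infty$. By the uniqueness in
  Lemma~\ref{lem:scat}, $(v_M,d_M)$ therefore differs from its value for the
  exact solution with data $(\sigma_i,y)$ by $o(1)$, uniformly over all
  paths. By \eqref{eq:cover} and \eqref{eq:M}, for large $E$ the image path
  has $R\le d\le R'$, and $v$ passes from below $\sigma_*-3\eta$ to above
  $\sigma_*+3\eta$. It lies at $V_1$ since $M$ is even. Hence it contains a
  member of $\cP$.
\end{proof}

\begin{remark}[More peakons]
  A three-peakon solution of period $L/j$ is a $3j$-peakon solution of
  period $L$. So, for these values of $b$, the periodic $N$-peakon system
  has invariant sets of positive entropy whenever $3$ divides $N$.
\end{remark}

\section{Chaotic solutions for $b=3/2$}
\label{sec:long}

In this section $\kappa=1/2$. On a long circle, a collision of three peakons
on the line takes over the role of the scattering event. Letting $L\to\infty$
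with $\ell_1$ and $\ell_2$ fixed, \eqref{eq:ode} converges locally uniformly
to
\begin{equation}
  \label{eq:line}
  \begin{aligned}
    \dot p_1&=-\kappa p_1e^{-\ell_1}(p_2+p_3e^{-\ell_2}),&
    \dot\ell_1&=(1-e^{-\ell_1})(p_2-p_1+p_3e^{-\ell_2}),\\
    \dot p_3&=\kappa p_3e^{-\ell_2}(p_2+p_1e^{-\ell_1}),&
    \dot\ell_2&=(1-e^{-\ell_2})(p_3-p_2-p_1e^{-\ell_1}),
  \end{aligned}
\end{equation}
with $p_1+p_2+p_3=1$. On the circle, $e^{-\kappa E}$ is a constant multiple
of
\begin{equation}
  K=\prod_{i=1}^3p_i(1-e^{-\ell_i})^\kappa.
\end{equation}
With $\ell_3=\infty$ this is the first integral of \eqref{eq:line} found in
\cite{Lun07}.

We shall often use the following \emph{free flight estimate}, on the line or
on the circle. Suppose that at some time the amplitudes differ pairwise by
at least $\delta$, and that $R$ is large in terms of $\delta$. Then, on any
time interval around it on which all gaps are at least $R$,
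\begin{equation}
  \label{eq:free}
  \dot q_i=p_i+O(e^{-R}),\qquad \int|\dot p_i|\,dt=O(e^{-R}/\delta),
\end{equation}
uniformly in $L$. Indeed $|\dot p_i|\le C\sum_je^{-\ell_j}$, and by a
continuity argument each gap is monotone with speed at least $\delta/2$.

\begin{lemma}[Scattering on the line]
  \label{lem:line}
  For every solution of \eqref{eq:line}, the gaps tend to infinity as
  $t\to\pm\infty$, and the amplitudes tend to three distinct positive
  numbers with sum $1$ and product $K$. These are in increasing order at
  $+\infty$ and in decreasing order at $-\infty$, and they depend
  continuously on the initial state.
\end{lemma}
\begin{proof}
  By the symmetry $(x,t)\mapsto(-x,-t)$ we need only consider
  $t\to+\infty$. Since $p_1$ decreases, $p_3$ increases and $p_i\ge K$, the
  amplitudes have limits $c_i>0$, and $e^{-\ell_1}$ and $e^{-\ell_2}$ are
  integrable. The gaps are Lipschitz in time, so they tend to infinity.
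  Hence $c_1\le c_2\le c_3$, and these are not all equal as $K<1/27$.

  If $c_1<c_2=c_3$, then $\ell_1$ grows linearly and $p_1-c_1$ decays
  exponentially. But $\dot\ell_2\le p_1-c_1$, so $\ell_2$ is bounded, a
  contradiction. If $c_1=c_2<c_3$, the bound
  $\dot\ell_1\le c_3-p_3+e^{-\ell_2}$ gives a contradiction in the same way.
  Continuity follows from \eqref{eq:free}.
\end{proof}

Such a triple $c_1<c_2<c_3$ consists of the positive solutions of
$K/c+c-c^2=\mu$, where $\mu$ lies between the two local extreme values of
the left-hand side. As $\mu$ increases, $c_2$ increases while $c_1$ and
$c_3$ decrease. So, for fixed $K$, the triple is determined by $c_3$, and
\begin{equation}
  \label{eq:ratio}
  \frac{c_3-c_2}{c_2-c_1}\ \text{ is a continuous, strictly increasing
  function of } c_3.
\end{equation}
We write $c^\pm$ for the largest limiting amplitude as $t\to\pm\infty$.

\begin{proposition}[Inelastic collisions]
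  \label{pro:line}
  For every sufficiently small $K$ there are two solutions of
  \eqref{eq:line} with this value of $K$ and with the same $c^-$, such that
  $c^+>c^-$ for one and $c^+<c^-$ for the other.
\end{proposition}
\begin{proof}
  Take the initial state $p_2=p_3=\theta$, $\ell_1=\theta^2$,
  $\ell_2=g\theta^2$, where $\theta\to0$ and $g$ lies in a compact subset of
  $(0,\infty)$. Then $K\sim\theta^4\sqrt g$, and $\theta$ is a continuous
  function of $(K,g)$.

  For $t\le0$ we have $p_2+p_3\le2\theta$. So $x_j=q_j-q_1$, for $j=2,3$,
  satisfies
  \begin{equation}
    \dot x_j=-(1-e^{-x_j})\bigl(1+O(\theta)\bigr),\qquad
    \frac{d}{dt}\log\bigl(p_j(1-e^{-x_j})^\kappa\bigr)=O(\theta).
  \end{equation}
  Going back for a time $O(|\log\theta|)$ we reach $\ell_1=|\log\theta|$.
  Before that time $1-p_1$ changes only by a factor $1+O(\theta)$, because
  its logarithmic derivative is at most $\kappa e^{-\ell_1}$. Hence, in
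  terms of the initial state,
  \begin{equation}
    \label{eq:cminus}
    1-c^-\sim p_2\ell_1^\kappa+p_3(\ell_1+\ell_2)^\kappa
    =\theta^2\bigl(1+\sqrt{1+g}\bigr).
  \end{equation}

  For $t\ge0$, the equations \eqref{eq:cluster} hold with $Y_i=-\log\ell_i$
  and errors $O(\ell_1+\ell_2)$. So the logarithmic derivatives of
  \begin{equation}
    \ell_1^\kappa p_1(1-p_1),\qquad \ell_2^\kappa p_3(1-p_3),\qquad
    p_2/(p_1p_3)
  \end{equation}
  are $O(\ell_1+\ell_2)$. By a continuity argument the gaps remain
  $O(\theta^2)$ until $p_1=\theta$, which takes a time $O(|\log\theta|)$. At
  that time $p_2\sim\theta$, $\ell_1\sim4\theta^2$ and
  $\ell_2\sim g\theta^2/4$. The mirror image of \eqref{eq:cminus}, applied
  to this state, gives
  \begin{equation}
    1-c^+\sim p_2\ell_2^\kappa+p_1(\ell_1+\ell_2)^\kappa
    \sim\tfrac12\theta^2\bigl(\sqrt g+\sqrt{16+g}\bigr).
  \end{equation}

  Thus $(1-c^\pm)/\sqrt K\to G^\pm(g)$ locally uniformly as $K\to0$, where
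  \begin{equation}
    G^-(g)=\frac{1+\sqrt{1+g}}{g^{1/4}},\qquad
    G^+(g)=\frac{\sqrt g+\sqrt{16+g}}{2g^{1/4}}.
  \end{equation}
  The function $g^{1/4}(G^+-G^-)$ is $\frac12\sqrt g+O(g)$ as $g\to0$, and
  tends to $-1$ as $g\to\infty$. Also $G^-\to\infty$ in both limits. So we
  can choose a small $g_1$ with $G^+(g_1)>G^-(g_1)$, and a compact interval
  on which $G^+<G^-$ and $G^--G^-(g_1)$ changes sign. For small $K$, the
  intermediate value theorem gives a point $g_2$ of this interval with the
  same $c^-$ as $g_1$. These two solutions are as required.
\end{proof}

\begin{theorem}[Chaos for large periods]
  \label{thm:long}
  Let $b=3/2$. There is $L_0$ such that, for every $L\ge L_0$, the flow has
  positive topological entropy on some level set of $E$.
\end{theorem}
\begin{proof}
  Fix $K=K_*$ and two solutions as in Proposition~\ref{pro:line}, with
  $c^-=c_*$. We work on the level $K=K_*$ of the periodic system. By
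  forgetting the long gap, we regard a state with two bounded gaps as a
  state on the line. Its value of $K$ is then $K_*+o(1)$ as $L\to\infty$,
  and $c^\pm$ are defined for it.

  \emph{The section.} Choose $\delta>0$ so that the common incoming
  amplitudes of the two solutions, and their differences, exceed $4\delta$
  in size. Let $\cI$ be the set of states on the line with
  $\min(\ell_1,\ell_2)=R$ whose amplitudes are within $\delta$ of these
  incoming ones. Put $D=\ell_1-\ell_2$. We take $R$ so large that the
  variation in \eqref{eq:free} is less than $\delta/4$, and that the two
  solutions cross $\cI$. They do so at $D=D_+$ and $D=D_-$, where the sign
  is that of $c^+-c_*$.

  If $R$ is large enough, a state in $\cI$ is determined by $D$, $K$ and
  $c^-$. Indeed, for $t\le0$ the difference of two solutions with the same
  data satisfies
  \begin{equation}
    |\Delta\dot p|\le Ce^{-R+\delta t}\bigl(|\Delta p|+|\Delta\ell|\bigr),
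    \qquad
    |\Delta\dot\ell|\le C|\Delta p|+Ce^{-R+\delta t}|\Delta\ell|,
  \end{equation}
  with $\Delta p(-\infty)=0$ and $\Delta\ell(0)=0$. The numbers
  $A_1=\sup|\Delta p|$ and $A_2=\sup|\Delta\ell|/(1+|t|)$ are finite.
  Integrating gives $A_1\le Ce^{-R}(A_1+A_2)$ and
  $A_2\le CA_1+Ce^{-R}A_2$, so both vanish.

  In particular $D_+\neq D_-$. By compactness there is also $\eta>0$ such
  that every state in $\cI$ with $|c^--c_*|\le\eta$ and $|K-K_*|\le\eta$
  satisfies
  \begin{equation}
    \label{eq:cover2}
    c^+>c_*+\eta\ \text{ if } D=D_+,\qquad
    c^+<c_*-\eta\ \text{ if } D=D_-.
  \end{equation}
  We decrease $\eta$ so that the triples with product $K_*$ and
  $|c_3-c_*|\le\eta$ are within $\delta/2$ of the one with $c_3=c_*$.

  Let $\Sigma$ consist of the periodic states on our level that, after a
  cyclic relabelling, lie in $\cI$ with $D$ between $D_-$ and $D_+$. For
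  large $L$ this is a section, as $\ell_1$ and $\ell_2$ decrease near it.
  Let $\cP$ be the class of paths in $\Sigma$ that join $D=D_-$ to $D=D_+$
  and satisfy $|c^--c_*|\le\eta$.

  \emph{The flight.} Let $L\to\infty$, and take initial states that converge
  to a state on the line with outgoing amplitudes $c_1<c_2<c_3$. We claim
  that, before the first time $\tau>0$ at which the three points $c_j\tau$
  coincide modulo $1$, the positions $q_j(L\tau)/L$ converge to these points
  as an unordered triple. Moreover, whenever the points are distinct, the
  amplitudes converge to the corresponding $c_j$.

  Up to the first meeting of two points, this follows from convergence to
  \eqref{eq:line} on bounded time intervals and from \eqref{eq:free} with
  an arbitrarily large threshold. At a meeting of two points, the distance
  to the third peakon tends to infinity. So, after a shift of time and along
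  a subsequence, the pair converges to a two-peakon solution on the line. As
  in Lemma~\ref{lem:line}, its gap tends to infinity with the larger
  amplitude in front. The outgoing amplitudes have the same sum and product
  as the incoming ones, so they are exchanged. Then \eqref{eq:free} applies
  again. There are finitely many such meetings, and the claim follows.

  By \eqref{eq:ratio}, for a dense set of $\bar c\in(c_*-\eta,c_*+\eta)$ the
  triple with $c_3=\bar c$ has $(c_3-c_2)/(c_2-c_1)=n_1/n_2$, with coprime
  positive integers $n_1,n_2$. For this triple the three points first
  coincide at $\bar\tau=n_1/(c_3-c_2)$. Fix $\tau_0<\bar\tau$ later than all
  earlier meetings. Let $J\subset(c_*-\eta,c_*+\eta)$ be a short closed
  interval centred at $\bar c$. For every triple with $c_3\in J$ there is no
  triple meeting in $(0,\tau_0]$. At time $\tau_0$ the points are distinct,
  and the two shrinking gaps have lengths
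  \begin{equation}
    \label{eq:gaps}
    n_1-(c_3-c_2)\tau_0\qquad\text{and}\qquad n_2-(c_2-c_1)\tau_0.
  \end{equation}

  Now take a path of periodic states on our level that lies in a fixed
  compact set of states on the line, and along which $c^+$ runs through $J$.
  Flow each state for the time $L\tau_0$, and then until the smaller of the
  two shrinking gaps equals $R$. For large $L$ the total time is continuous
  in the state, by \eqref{eq:free}. By \eqref{eq:ratio}, the gaps
  \eqref{eq:gaps} would close in opposite orders at the two endpoints of
  $J$. So, as $L\to\infty$, the final value of $D$ tends to $+\infty$ at one
  end of the path and to $-\infty$ at the other. Hence it runs through the
  interval with endpoints $D_\pm$ on a subpath.

  The final states of this subpath lie in $\Sigma$, by the choice of $R$ and
  $\eta$. Using \eqref{eq:free} with an arbitrarily large threshold once
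  more, their value of $c^-$ is the initial value of $c^+$ up to $o(1)$. So
  the subpath is carried to a member of $\cP$. The limits above hold along
  every convergent sequence of initial states, so the bound required of $L$
  does not depend on the path.

  \emph{Conclusion.} Fix two disjoint intervals $J_0$ and $J_1$ of this
  kind. For each of them, the construction defines a transition on the
  compact set of states in $\Sigma$ with $c^+\in J_i$ and final value of $D$
  between $D_-$ and $D_+$. By \eqref{eq:cover2}, every path in $\cP$ has
  subpaths on which $c^+$ runs through $J_0$ and $J_1$. They are a definite
  distance apart, since $c^+$ is uniformly continuous on $\Sigma$.

  To see that $\cP$ is not empty, take states on our level with
  $\ell_1=\ell_2$ fixed and very large, with $p_1<p_2<p_3$, and with $p_3$
  running through $[c_*-\eta,c_*+\eta]$. By \eqref{eq:free}, $c^+$ runs
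  through $J_0$ on a subpath, and the flight produces a member of $\cP$.
  Lemma~\ref{lem:stretch} completes the proof.
\end{proof}

\section{Integrability of the three-peakon system}
\label{sec:class}

We can now characterise the two integrable equations by the dynamics of
three peakons.

\begin{theorem}[Classification]
  \label{thm:class}
  Let $b>1$ and $L>0$, with $L\ge L_0$ if $b=3/2$. The following are
  equivalent.
  \begin{enumerate}
  \item[(a)] $b=2$ or $b=3$.
  \item[(b)] There is a real analytic first integral $\Phi$ on $\cX$ with
    $d\Phi\wedge dE\not\equiv0$.
  \item[(c)] The flow has zero topological entropy on every level set of
    $E$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Proposition~\ref{pro:int} shows that (a) implies (b), and
  Lemma~\ref{lem:analytic} shows that (b) implies (c). By
  Theorems~\ref{thm:main} and~\ref{thm:long}, (c) implies (a).
\end{proof}

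Nothing is gained by allowing integrals that depend on the absolute position
of the peakons.

\begin{corollary}[Failure of Liouville integrability]
  \label{cor:liouville}
  Let $b$ and $L$ be as in Theorem~\ref{thm:class}, with $b\neq2,3$. Then
  every real analytic first integral of the six-dimensional system
  \eqref{eq:ode} on the circle is a function of
  \begin{equation}
    p_1+p_2+p_3\qquad\text{and}\qquad
    \prod_{i=1}^3p_i\sinh^{b-1}(\ell_i/2).
  \end{equation}
\end{corollary}
\begin{proof}
  By scaling we may restrict to $p_1+p_2+p_3=1$. The flow commutes with
  translations, so each Fourier component $e^{2\pi ijq_1/L}\Phi_j(p,\ell)$
  of the integral is again an analytic first integral. The levels of $E$ are
  connected, so Theorem~\ref{thm:class} shows that $\Phi_0$ and all the
  $|\Phi_j|^2$ are constant on them.

  Suppose that $j\neq0$ and that $\Phi_j$ does not vanish on one of these
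  three-spheres. It then has a continuous, and hence bounded, argument
  $\psi$ there. Along orbits $2\pi jq_1/L+\psi$ is constant, which
  contradicts $\dot q_1\ge\min h>0$. So the integral equals $\Phi_0$, a
  function of $E$.
\end{proof}

\section{Summary and outlook}
\label{sec:outlook}

We have shown that, for $b>1$, three peakons on a circle already distinguish
the Camassa-Holm and Degasperis-Procesi equations from the rest of the
$b$-family. Near a single peakon the motion reduces to the recurrence
\eqref{eq:rec}, and the defect \eqref{eq:defect} produces horseshoes for
every period unless $b\in\{3/2,2,3\}$. For $b=3/2$, inelastic collisions on
the line produce horseshoes for large periods. In both cases there is no
third analytic integral, in agreement with the expectation of \cite{DHH03}.

Our results do not cover $b=3/2$ with $L<L_0$. In view of
Remark~\ref{rem:cluster}, an argument near a single peakon would have to use
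the exponentially small terms that we discarded in Lemma~\ref{lem:pass}. We
have also not determined the analytic integrals of $N$ peakons for $N>3$,
nor whether the chaotic solutions fill a set of positive volume.

A last question concerns stability. The peakon on the line is orbitally
stable under perturbations with positive momentum \cite{CQ26}. On the circle
a perturbation meets the peakon again and again, and
Theorem~\ref{thm:main} shows that it can then evolve chaotically. The
solutions constructed there stay close to the peakon. It would be
interesting to know whether, with more degrees of freedom, the same
mechanism can carry a solution away from it.

\end{document}
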